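# CARDINAL EXPONENTIATION FROM REVISED POWERS

Claude

*Autonomous unpublished manuscript*

## Annotated Content

§0 Introduction

[We state two laws of cardinal arithmetic, compare them with earlier work, and say what remains open.]

§1 The covering theorem

[If $\kappa^{\aleph_0}\le\lambda$, the cofinality of $[\lambda]^{\le\kappa}$ is the larger of $\lambda^{\aleph_0}$ and the value predicted by pcf theory. The main step is to count countable sequences of branches of a tree.]

§2 From covering to exponentiation

[If $\operatorname{ded}\kappa\le\lambda$, then $\lambda^\kappa$ is one of the revised powers $\lambda^{[\theta]}$, $\theta\le\kappa$. Hence $2^\kappa\le\operatorname{ded}(\operatorname{ded}\kappa)$ in ZFC.]

§3 Applications

[We extend the Hajnal–Shelah finiteness theorem, treat the revised powers below $\aleph_\omega$, and bound $2^\kappa$. We also show that separating Keisler's three largest stability functions at one cardinal requires large cardinals.]

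Appendix: Sharpness

[One application of ded does not suffice, and the gap can be arbitrarily large.]

## §0 Introduction

In [Sh460] Shelah argues that cardinal arithmetic becomes simple once exponentiation is cut into revised powers. For regular $\theta<\lambda$, the revised power $\lambda^{[\theta]}$ is the least size of a family $\mathcal P\subseteq[\lambda]^\theta$ such that fewer than $\theta$ members of $\mathcal P$ suffice to cover any given member of $[\lambda]^\theta$. His revised GCH says that if $\lambda\ge\beth_\omega$, then $\lambda^{[\theta]}=\lambda$ for all large regular $\theta<\beth_\omega$. The link with ordinary exponentiation given there is:

(1) $\lambda^\kappa=\lambda$ holds exactly when $2^\kappa\le\lambda$ and no regular $\theta\le\kappa$ has $\lambda^{[\theta]}>\lambda$.

This leaves $2^\kappa$ itself unexplained. How much of it lies beyond the reach of revised powers?

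Easton's forcing raises $2^\kappa$ by adding branches to a tree with $\kappa$ nodes. So let $\operatorname{ded}\kappa$ be the supremum of the numbers of branches of trees with at most $\kappa$ nodes. Equivalently, it is the supremum of the numbers of Dedekind cuts of linear orders of size $\kappa$ (see [B]). We have
$$\kappa^++\kappa^{\aleph_0}\le\operatorname{ded}\kappa\le2^\kappa .$$

Mitchell [Mi] showed that the last inequality can be strict. Baumgartner [B] found restrictions on when this happens, and Shelah [Sh430, §3] used pcf theory to analyse a single jump $2^{<\theta}<2^\theta$ of the continuum function. Chernikov and Shelah [ChSh] then proved

(2) $2^\kappa\le\operatorname{ded}(\operatorname{ded}(\operatorname{ded}(\operatorname{ded}\kappa)))$,

and asked whether four applications are needed.

We show that $\operatorname{ded}\kappa$ is the only extra information required. Once it is known, a single revised power gives $2^\kappa$ exactly.

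**0.1 Theorem.** *For all infinite cardinals $\kappa$ and $\lambda$,*
$$\lambda^\kappa=\max\{(\lambda+\operatorname{ded}\kappa)^{[\theta]}:\theta\le\kappa\text{ regular}\}.$$
*Moreover,*
$$2^\kappa=\operatorname{cf}\big([\operatorname{ded}\kappa]^{\le\kappa},\subseteq\big)\le\operatorname{ded}(\operatorname{ded}\kappa).$$

By Mitchell's theorem, two is therefore the optimal number in (2). The first formula turns (1) into an equation. Its interest lies in the range $\lambda<2^\kappa$, where the classical inductive computation of $\lambda^\kappa$ returns only $2^\kappa$.

Behind 0.1 is a covering theorem with a much weaker hypothesis. Call $\mathfrak a$ a *$\kappa$-set* if it is a nonempty set of at most $\kappa$ regular cardinals, all greater than $\kappa$. For cardinals $\lambda>\kappa$ put
$$c_\kappa(\lambda)=\operatorname{cf}([\lambda]^{\le\kappa},\subseteq),\qquad 
p_\kappa(\lambda)=\sup\{\max\operatorname{pcf}(\mathfrak a):\mathfrak a\subseteq\lambda+1\text{ is a }\kappa\text{-set}\}.$$
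Both functions are monotone in $\lambda$ and are at least $\lambda$.

**0.2 Theorem.** *If $\kappa<\lambda$ and $\kappa^{\aleph_0}\le\lambda$, then $c_\kappa(\lambda)=\lambda^{\aleph_0}+p_\kappa(\lambda)$. In particular, $c_\kappa(\lambda)=p_\kappa(\lambda)$ whenever $\kappa<\lambda=\lambda^{\aleph_0}$.*

Shelah's cov versus pp theorem covers each set by countably many members of a family of size $p_\kappa(\lambda)$. This gives $c_\kappa(\lambda)\le p_\kappa(\lambda)^{\aleph_0}$. The difficulty is that pcf theory is not known to control countable powers, so the last exponent might create a new large cardinal value. We show that it contributes nothing beyond $\lambda^{\aleph_0}$.

Two devices in the proof are borrowed. Taking the levelwise countable power of a tree comes from Kunen's observation that $\kappa^{\aleph_0}=\kappa$ implies $(\operatorname{ded}\kappa)^{\aleph_0}=\operatorname{ded}\kappa$ (see [K]). Claim 1.4 is Shelah's club guessing argument for strongly increasing subsequences, as presented in [AM, §2]; compare the sparse families of [KMS].

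We do not settle the main problem left by [Sh460], whether $\aleph_\omega$ can replace $\beth_\omega$. Nor do we settle the cov versus pp problem for countable sets. At $\aleph_\omega$ we obtain only the weaker statement 3.2.

**0.3 Notation.** A *branch* of a tree is a nonempty downward closed chain. It is *cofinal* if it meets every level. A set $a$ of nodes *catches* a branch $b$ if $a\cap b$ is cofinal in $b$. In that case $b$ is determined by the branch $a\cap b$ of the tree $a$. Thus a set of at most $\kappa$ nodes catches at most $\operatorname{ded}\kappa$ branches.

For regular $\theta$, let $\lambda^{\langle\theta\rangle}$ be the supremum of the numbers of cofinal branches of trees of height $\theta$ with at most $\lambda$ nodes. Then $\lambda^{\langle\theta\rangle}\le\min(\lambda^\theta,\operatorname{ded}\lambda)$ and $\lambda^{\langle\aleph_0\rangle}=\lambda^{\aleph_0}$.

**0.4 Facts** (Shelah). Let $\mathfrak a,\mathfrak b,\mathfrak c$ be $\kappa$-sets.

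(a) The set $\operatorname{pcf}(\mathfrak a)$ has a largest member, which equals the cofinality of $\prod\mathfrak a$ under the pointwise order. Also $\operatorname{pcf}(\mathfrak a\cup\mathfrak b)=\operatorname{pcf}(\mathfrak a)\cup\operatorname{pcf}(\mathfrak b)$. See [AM, §§3, 4].

(b) If $\mathfrak c\subseteq\operatorname{pcf}(\mathfrak b)$, then $\operatorname{pcf}(\mathfrak c)\subseteq\operatorname{pcf}(\mathfrak b)$. See [Sh:g, Ch. I, 1.11].

(c) If $\chi$ is regular and $\sup\mathfrak a<\chi\le\max\operatorname{pcf}(\mathfrak a)$, then $\chi\in\operatorname{pcf}(\mathfrak a')$ for some $\kappa$-set $\mathfrak a'$ with $\sup\mathfrak a'\le\sup\mathfrak a$. See [Sh:g, Ch. II, 1.5 and 2.3].

(d) Suppose $\min\mathfrak a>\kappa^+$, and at most $\kappa$ nonempty subsets $\mathfrak a_i$ of $\mathfrak a$ are given. Then there is a pointwise cofinal $F\subseteq\prod\mathfrak a$ such that
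$$|\{f\restriction\mathfrak a_i:f\in F\}|\le\max\operatorname{pcf}(\mathfrak a_i)\quad\text{for every }i.$$
One may take the characteristic functions of the internally approachable models of size and length $\kappa^+$ that contain the relevant parameters. See [Sh:g, Ch. II, §3] and [AM, §5].

(e) (Cov versus pp.) If $\aleph_0<\kappa<\lambda$, there is $\mathcal P\subseteq[\lambda]^{\le\kappa}$ with $|\mathcal P|\le p_\kappa(\lambda)$ such that every member of $[\lambda]^{\le\kappa}$ is covered by countably many members of $\mathcal P$. See [Sh:g, Ch. II, 5.4]; a direct proof is in [E, §3].

(f) (Club guessing.) There is a sequence $\langle C_\eta:\eta<\kappa^{+3}\rangle$ of subsets of $\kappa^{+3}$, each of order type $\kappa^+$, such that every club of $\kappa^{+3}$ contains one of them. See [Sh:g, Ch. III, §2] and [AM, §2].

## §1 The covering theorem

In this section $\kappa$ is fixed, and we write $c,p$ for $c_\kappa,p_\kappa$. The following includes 0.2.

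**1.1 Theorem.** *Assume $\kappa<\lambda$ and $\kappa^{\aleph_0}\le\lambda$. Let $\nu=\lambda^{\aleph_0}+p(\lambda)$.*

(1) *$c(\lambda)=\nu=\nu^{\aleph_0}$.*

(2) *Suppose $\nu>\lambda^{\aleph_0}$. Let $\mu$ be the least cardinal in $(\kappa,\lambda]$ with $p(\mu)>\lambda$, and let $\theta=\operatorname{cf}\mu$. Then $\aleph_0<\theta\le\kappa$, we have $p(\alpha)<\mu$ for every cardinal $\alpha\in(\kappa,\mu)$, and*
$$\nu=p(\mu)\le\min\big(\mu^{\langle\theta\rangle},\lambda^{[\theta]}\big).$$

We first draw the consequences needed in §2.

**1.2 Conclusion.** *Under the assumptions of 1.1:*

(1) *there is a regular $\theta\le\kappa$ with $c(\lambda)\le\min(\lambda^{\langle\theta\rangle},\lambda^{[\theta]})$;*

(2) *$c(c(\lambda))=c(\lambda)$.*

*Proof.* (1) If $\nu>\lambda^{\aleph_0}$, use 1.1(2). Otherwise take $\theta=\aleph_0$. Every countable subset of $\lambda$ lies in a finite union of members of a family witnessing $\lambda^{[\aleph_0]}$. So $\lambda^{\aleph_0}\le\lambda^{[\aleph_0]}\cdot2^{\aleph_0}=\lambda^{[\aleph_0]}$.

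(2) Suppose $\nu=p(\lambda)$. Then $p(\nu)=\nu$ by 1.3(1) below. Applying 1.1(1) to $\nu$ gives $c(\nu)=\nu^{\aleph_0}+p(\nu)=\nu$.

Now suppose $\nu=\lambda^{\aleph_0}$, and let $\mathcal P$ be cofinal in $[\lambda]^{\le\kappa}$ with $|\mathcal P|=\nu$. Every subset of ${}^\omega\lambda$ of size at most $\kappa$ is contained in ${}^\omega a$ for some $a\in\mathcal P$. Since $|{}^\omega a|\le\kappa^{\aleph_0}\le\lambda$, we get $c(\nu)\le|\mathcal P|\cdot c(\lambda)=\nu$. $\square_{1.2}$

**1.3 Observation.** *For every cardinal $\alpha>\kappa$:*

(1) *$p(p(\alpha))=p(\alpha)$;*

(2) *every subset of $p(\alpha)$ of size at most $\kappa$ is contained in the ordinal $\max\operatorname{pcf}(\mathfrak a)$ for some $\kappa$-set $\mathfrak a\subseteq\alpha+1$;*

(3) *$p(\alpha)\le c(\alpha)\le p(\alpha)^{\aleph_0}$.*

*Proof.* (1) Let $\mathfrak c\subseteq p(\alpha)$ be a $\kappa$-set. Each $\chi\in\mathfrak c$ belongs to $\operatorname{pcf}(\mathfrak b_\chi)$ for some $\kappa$-set $\mathfrak b_\chi\subseteq\alpha+1$. [Why? If $\chi\le\alpha$, take $\{\chi\}$. Otherwise use 0.4(c).] The union $\mathfrak b$ of the $\mathfrak b_\chi$ is a $\kappa$-set, so by 0.4(b)
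$$\max\operatorname{pcf}(\mathfrak c)\le\max\operatorname{pcf}(\mathfrak b)\le p(\alpha).$$
If $p(\alpha)$ is regular, adding it to $\mathfrak c$ does not affect this bound.

(2) For each $\xi$ in the subset, choose a $\kappa$-set $\mathfrak a_\xi\subseteq\alpha+1$ with $\xi<\max\operatorname{pcf}(\mathfrak a_\xi)$, and take the union.

(3) For $a\in[\alpha]^{\le\kappa}$ and a $\kappa$-set $\mathfrak a\subseteq\alpha+1$, the function $\rho\mapsto\sup(a\cap\rho)$ lies in $\prod\mathfrak a$. As $a$ runs through a cofinal family, these functions are cofinal in $\prod\mathfrak a$. By 0.4(a) this gives the first inequality. The second is trivial for $\kappa=\aleph_0$. For $\kappa>\aleph_0$, take all countable unions of members of the family in 0.4(e). $\square_{1.3}$

**1.4 Claim.** *Let $\mathfrak a$ be a $\kappa$-set with $\min\mathfrak a>\kappa^{+3}$, let $\chi=\max\operatorname{pcf}(\mathfrak a)$, and let $F\subseteq\prod\mathfrak a$ be pointwise cofinal. Then there is $G\subseteq F$ with $|G|=\chi$ such that*
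$$\Big|G\cap\prod_{\rho\in\mathfrak a}S_\rho\Big|\le\kappa^{+3}\quad\text{whenever }|S_\rho|\le\kappa\text{ for all }\rho\in\mathfrak a.$$

*Proof.* Let $D$ be an ultrafilter on $\mathfrak a$ with $\operatorname{cf}(\prod\mathfrak a/D)=\chi$. For each $\delta<\chi$ of cofinality $\kappa^{+3}$, fix a club $E_\delta\subseteq\delta$ of order type $\kappa^{+3}$. Choose a $<_D$-increasing sequence $\langle f_\beta:\beta<\chi\rangle$ in $F$ such that

$(*)$ if $\operatorname{cf}\delta=\kappa^{+3}$ and $\beta\in E_\delta$, then $f_\beta\le f_\delta$ pointwise.

This is possible because $\min\mathfrak a>\kappa^{+3}$. Put $G=\{f_\beta:\beta<\chi\}$.

Suppose that $X\subseteq\chi$ has order type $\kappa^{+4}$ and $f_\beta\in\prod_\rho S_\rho$ for all $\beta\in X$. Let $\langle C_\eta:\eta<\kappa^{+3}\rangle$ be as in 0.4(f). We define an increasing continuous sequence $\langle\xi_i:i<\kappa^{+3}\rangle$ below $\sup X$, starting with $\xi_0=0$. Given $\xi_j$ for $j\le i$, let $h_{\eta,i}$ be the pointwise supremum of
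$$\{f_{\xi_j}:j\in C_\eta,\ j\le i\}.$$
Let $\beta(\eta,i)$ be the least $\beta\in X$ with $h_{\eta,i}<_Df_\beta$, if there is one. Choose $\xi_{i+1}<\sup X$ above $\xi_i$ and above all the ordinals $\beta(\eta,i)$ that are defined.

Let $\delta=\sup_i\xi_i$. Then $\delta<\sup X$ and $\operatorname{cf}\delta=\kappa^{+3}$. Choose $\eta$ such that $C_\eta$ is contained in the club $\{j:\xi_j\in E_\delta\}$. By $(*)$, we have $h_{\eta,i}\le f_\delta$ for all $i$, so $\beta_i=\beta(\eta,i)$ is always defined.

For $i\in C_\eta$, let $i'$ be the next member of $C_\eta$. Since $\beta_i<\xi_{i'}$, there is $\rho_i\in\mathfrak a$ with
$$h_{\eta,i}(\rho_i)<f_{\beta_i}(\rho_i)<f_{\xi_{i'}}(\rho_i).$$
Some $\rho$ equals $\rho_i$ for $\kappa^+$ many $i\in C_\eta$. If $i<j$ are two of these, then
$$f_{\beta_i}(\rho)<f_{\xi_{i'}}(\rho)\le h_{\eta,j}(\rho)<f_{\beta_j}(\rho).$$
Thus $|S_\rho|\ge\kappa^+$, a contradiction. $\square_{1.4}$

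**1.5 Claim.** *Suppose that $\theta=\operatorname{cf}\mu\le\kappa<\mu$, and that $p(\alpha)<\mu$ for all cardinals $\alpha\in(\kappa,\mu)$. Let $\mathfrak a\subseteq\mu$ be a $\kappa$-set with $\chi=\max\operatorname{pcf}(\mathfrak a)>\mu$. Then there are a tree $T$ and a set $B$ of cofinal branches of $T$ such that:*

(a) *$T$ has height $\theta$, $|T|\le\mu$, and $|B|=\chi$;*

(b) *every set of at most $\kappa$ nodes catches at most $\kappa^{+3}$ members of $B$.*

*Proof.* After deleting at most three elements, we may assume $\min\mathfrak a>\kappa^{+3}$. Let $\langle\mu_i:i<\theta\rangle$ be an increasing sequence of cardinals cofinal in $\mu$, with $\mu_0>\min\mathfrak a$. Apply 0.4(d) to the sets $\mathfrak a_i=\mathfrak a\cap\mu_i$ to get $F$, and then 1.4 to get $G\subseteq F$.

Let
$$T=\{(i,f\restriction\mathfrak a_i):i<\theta,\ f\in G\},$$
where $(i,t)<(j,u)$ if $i<j$ and $t\subseteq u$. Level $i$ has size at most $p(\mu_i)<\mu$. Distinct $f\in G$ determine distinct cofinal branches $b_f$. Let $B$ be the set of these branches. This gives (a).

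Given $a\in[T]^{\le\kappa}$, put $S_\rho=\{t(\rho):(i,t)\in a,\ \rho\in\mathfrak a_i\}$. If $a$ catches $b_f$, then $f\in\prod_\rho S_\rho$. So (b) follows from 1.4. $\square_{1.5}$

**1.6 Proof of 1.1.** Each member of $[\lambda]^{\le\kappa}$ has at most $\kappa^{\aleph_0}\le\lambda$ countable subsets. Hence $\lambda^{\aleph_0}\le c(\lambda)$, and by 1.3(3)
$$\nu\le c(\lambda)\le p(\lambda)^{\aleph_0}=\nu^{\aleph_0}.$$
If $\nu=\lambda^{\aleph_0}$, these four cardinals are equal and we are done. So assume
$$\nu=p(\lambda)>\lambda^{\aleph_0},$$
and let $\mu,\theta$ be as in (2). We must prove (2) and $\nu^{\aleph_0}=\nu$.

$(*)_1$ We have $p(\mu)=\nu$, and $p(\alpha)<\mu$ for cardinals $\alpha\in(\kappa,\mu)$. Also $\theta\le\kappa$.

[Why? By 1.3(1), $p(\mu)\le p(\lambda)\le p(p(\mu))=p(\mu)$. If $\alpha<\mu\le p(\alpha)$, then $p(\alpha)=p(p(\alpha))\ge p(\mu)>\lambda$, contrary to the choice of $\mu$. Finally, if $\theta>\kappa$, then every $\kappa$-set contained in $\mu+1$ is bounded below $\mu$ apart from the possible element $\mu$. This would give $p(\mu)=\mu$.]

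Let $R$ be the set of cardinals greater than $\lambda$ of the form $\max\operatorname{pcf}(\mathfrak a)$, where $\mathfrak a\subseteq\mu$ is a $\kappa$-set. Then $\sup R=\nu$. For $\chi\in R$, take $T_\chi,B_\chi$ from 1.5.

$(*)_2$ We have $\nu\le\mu^{\langle\theta\rangle}$, $\theta>\aleph_0$, and $\nu\le\lambda^{[\theta]}$.

[Why? The trees $T_\chi$ give the first assertion. The second follows because $\mu^{\langle\aleph_0\rangle}\le\lambda^{\aleph_0}<\nu$. For the third, regard $T_\chi$ as a subset of $\lambda$, and let $\mathcal P$ witness $\lambda^{[\theta]}$. Each $b\in B_\chi$ is covered by fewer than $\theta$ members of $\mathcal P$, so one of them catches $b$. By 1.5(b), $\chi\le|\mathcal P|\cdot\kappa^{+3}=\lambda^{[\theta]}$.]

This proves (2). To count countable sequences of branches, we need a covering family on ${}^\omega\mu$. This set may be much larger than $\lambda$.

$(*)_3$ There is $\mathcal Q\subseteq[{}^\omega\mu]^{\le\kappa}$ with $|\mathcal Q|\le\nu$ such that every member of $[{}^\omega\mu]^{\le\kappa}$ is covered by countably many members of $\mathcal Q$.

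[Why? Note that $\kappa\ge\theta>\aleph_0$. If $\mu^{\aleph_0}=\mu$, use 0.4(e).

Otherwise, since $\operatorname{cf}\mu>\aleph_0$, some cardinal $\alpha\in(\kappa,\mu)$ has $\alpha^{\aleph_0}\ge\mu$. Then $\alpha^{\aleph_0}=\mu^{\aleph_0}$, so it suffices to find such a family on ${}^\omega\alpha$. By 1.3(3) and $(*)_1$,
$$c(\alpha)\le p(\alpha)^{\aleph_0}\le\lambda^{\aleph_0}\le\nu .$$
Fix a cofinal $\mathcal P\subseteq[\alpha]^{\le\kappa}$ of size at most $\nu$. For $a\in\mathcal P$, the set ${}^\omega a$ has size at most $\kappa^{\aleph_0}\le\lambda$. So 0.4(e) supplies a family $\mathcal Q_a$ of size at most $p(\lambda)=\nu$ with the required property for ${}^\omega a$. Every subset of ${}^\omega\alpha$ of size at most $\kappa$ is contained in one of the sets ${}^\omega a$. Hence $\bigcup_{a\in\mathcal P}\mathcal Q_a$ is as required.]

$(*)_4$ If $\chi\in R$, then $\chi^{\aleph_0}\le\nu$.

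[Why? Regard $T_\chi$ as a subset of $\mu$, and write $b(i)$ for the node of $b\in B_\chi$ at level $i$. For $q\in\mathcal Q$ let
$$a_q=T_\chi\cap\bigcup\{\operatorname{ran}s:s\in q\},$$
a set of size at most $\kappa$.

Given $\langle b_n:n<\omega\rangle\in{}^\omega B_\chi$, consider the sequences
$$s_i=\langle b_n(i):n<\omega\rangle\in{}^\omega\mu\qquad(i<\theta).$$
They are covered by countably many members of $\mathcal Q$. As $\theta$ is regular and uncountable, a single $q\in\mathcal Q$ contains $s_i$ for unboundedly many $i$. Then $a_q$ catches all the $b_n$ at once. By 1.5(b), a given $q$ does this for at most $(\kappa^{+3})^{\aleph_0}$ sequences $\langle b_n:n<\omega\rangle$. Since $\kappa^{+3}<\mu\le\lambda$, we get
$$\chi^{\aleph_0}\le|\mathcal Q|\cdot\lambda^{\aleph_0}\le\nu.]$$

By 1.3(2), every countable subset of $\nu=p(\mu)$ is contained in some $\chi\in R$. Therefore
$$\nu^{\aleph_0}\le\sum_{\chi\in R}\chi^{\aleph_0}\le\nu. \qquad\square_{1.1}$$

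## §2 From covering to exponentiation

**2.1 Theorem.** *Assume $\kappa<\lambda$, $\kappa^{\aleph_0}\le\lambda$, and $\operatorname{ded}\kappa\le c_\kappa(\lambda)$. (All three hold if $\operatorname{ded}\kappa\le\lambda$.) Then for some regular $\theta\le\kappa$,*
$$\lambda^\kappa=c_\kappa(\lambda)=\lambda^{\aleph_0}+p_\kappa(\lambda)=\lambda^{[\theta]}=\lambda^{\langle\theta\rangle}.$$
*If $\lambda^\kappa>\lambda^{\aleph_0}$, we may take $\theta=\operatorname{cf}\mu$ with $\mu$ as in 1.1(2), and then also $\lambda^\kappa=p_\kappa(\mu)=\mu^{\langle\theta\rangle}$.*

*Proof.* Let $\nu=c_\kappa(\lambda)$.

$(*)$ A tree with at most $\nu$ nodes has at most $\nu$ branches of cardinality at most $\kappa$.

[Why? By 1.2(2), there is a family of at most $\nu$ sets of nodes, each of size at most $\kappa$, such that every branch of this kind is contained in one of them. Each of these sets catches at most $\operatorname{ded}\kappa\le\nu$ branches.]

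We prove $\nu^\tau=\nu$ by induction on the infinite cardinal $\tau\le\kappa$. By the induction hypothesis, the tree ${}^{<\tau}\nu$ has $\nu$ nodes. It has $\nu^\tau$ cofinal branches, each of cardinality $\tau$. So $(*)$ gives $\nu^\tau=\nu$.

Thus $\lambda^\kappa\le\nu^\kappa=\nu$. The other cardinals in the statement are all at most $\lambda^\kappa$, and they are at least $\nu$ by 1.1 and 1.2(1). $\square_{2.1}$

**2.2 Proof of 0.1.** Put $\lambda'=\lambda+\operatorname{ded}\kappa$. Since $\operatorname{ded}\kappa\le2^\kappa\le\lambda^\kappa$, we have $(\lambda')^\kappa=\lambda^\kappa$. Every $(\lambda')^{[\theta]}$ with $\theta\le\kappa$ is at most $(\lambda')^\kappa$, and by 2.1 one of them equals it.

Applying 2.1 to the cardinal $\operatorname{ded}\kappa$ gives, for some regular $\theta\le\kappa$,
$$2^\kappa=c_\kappa(\operatorname{ded}\kappa)=(\operatorname{ded}\kappa)^{\langle\theta\rangle}\le\operatorname{ded}(\operatorname{ded}\kappa).\qquad\square_{0.1}$$

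## §3 Applications

Hajnal and Shelah proved that, for fixed $\lambda$, the set $\{\lambda^\kappa:2^\kappa<\lambda\}$ is finite. We can now allow $2^\kappa$ to exceed $\lambda$.

**3.1 Claim.** *For every infinite $\lambda$, the set $\{\lambda^\kappa:\kappa\text{ infinite},\ \operatorname{ded}\kappa\le\lambda\}$ is finite. In particular, the continuum function takes only finitely many values on any set of cardinals on which $\operatorname{ded}$ is constant.*

*Proof.* Let $K$ be the set of $\kappa$ with $\operatorname{ded}\kappa\le\lambda$ and $\lambda^\kappa>\lambda^{\aleph_0}$. For $\kappa\in K$, let $\mu_\kappa$ be the cardinal given by 1.1(2). By 2.1, $\lambda^\kappa=\lambda^{[\operatorname{cf}\mu_\kappa]}$. So it suffices to show that $\kappa\mapsto\mu_\kappa$ is non-increasing.

Let $\kappa<\kappa'$ be in $K$. We have
$$\operatorname{ded}\mu_\kappa\ge\lambda^\kappa>\lambda\ge\operatorname{ded}\kappa',$$
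so $\kappa'<\mu_\kappa$. Choose a $\kappa$-set $\mathfrak a\subseteq\mu_\kappa$ with $\max\operatorname{pcf}(\mathfrak a)>\lambda$. Every member of $\operatorname{pcf}(\mathfrak a\cap(\kappa'+1))$ is at most $p_\kappa(\kappa')<\mu_\kappa$. Hence $\mathfrak a\setminus(\kappa'+1)$ is a $\kappa'$-set whose max pcf exceeds $\lambda$. It follows that $\mu_{\kappa'}\le\mu_\kappa$. $\square_{3.1}$

The next statement places no restriction on $2^{\aleph_n}$ for $n\ge1$.

**3.2 Claim.** *If $\lambda\ge\aleph_\omega+2^{\aleph_0}$, then for every $n<\omega$,*
$$\operatorname{cf}([\lambda]^{\le\aleph_n},\subseteq)=\max_{m\le n}\lambda^{[\aleph_m]},$$
*and this cardinal is the same for all sufficiently large $n$.*

*Proof.* Since $\aleph_n^{\aleph_0}\le\lambda$, 1.2(1) gives the inequality $\le$. Conversely, for $m\le n$,
$$\lambda^{[\aleph_m]}\le c_{\aleph_m}(\lambda)\le c_{\aleph_n}(\lambda)\cdot\operatorname{cf}([\aleph_n]^{\le\aleph_m},\subseteq)=c_{\aleph_n}(\lambda).$$

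If the common value is not always $\lambda^{\aleph_0}$, then 1.1(2) applies for all large $n$. It gives a singular cardinal $\mu_n\ge\aleph_\omega$, and the value is $\lambda^{[\operatorname{cf}\mu_n]}$. Deleting $\aleph_{n+1}$ from a set witnessing $p_{\aleph_n}(\mu_n)>\lambda$ shows that $\mu_{n+1}\le\mu_n$. So $\mu_n$ is eventually constant. $\square_{3.2}$

Bounds from pcf theory now apply directly to the gap between $\operatorname{ded}\kappa$ and $2^\kappa$.

**3.3 Claim.** *Let $\lambda=\operatorname{ded}\kappa$.*

(1) *If $\lambda=\kappa^{+\delta}$ with $\omega\le\delta<\kappa^+$, then $2^\kappa<\kappa^{+|\delta|^{+4}}$.*

(2) *If $0^\#$ does not exist, then $2^\kappa\le\lambda^+$.*

(3) *If $\lambda<\lambda^{\aleph_0}<2^\kappa$, there is a singular $\mu\le\lambda$ with $\aleph_0<\operatorname{cf}\mu\le\kappa<\mu$ and $p_\kappa(\mu)\ge\mu^{++}$.*

*Proof.* By 0.1, $2^\kappa=c_\kappa(\lambda)$.

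(1) The set $\mathfrak a$ of regular cardinals in $(\kappa,\lambda]$ is a $\kappa$-set of size $|\delta|$. For such an interval, Shelah proved that $c_\kappa(\lambda)=\max\operatorname{pcf}(\mathfrak a)$, and that $\operatorname{pcf}(\mathfrak a)$ is an interval of regular cardinals of size at most $|\delta|^{+3}$ (see [AM, §§3, 5, 7]). The bound follows.

(2) Since $\operatorname{ded}\aleph_0=2^{\aleph_0}$, we may assume that $\kappa$ is uncountable. By Jensen's covering theorem, the constructible members of $[\lambda]^{\le\kappa}$ are cofinal in it. There are at most $\lambda^+$ of them.

(3) By 2.1, the cardinal $\mu$ of 1.1(2) satisfies $p_\kappa(\mu)=2^\kappa\ge\lambda^{++}\ge\mu^{++}$. $\square_{3.3}$

**3.4 Discussion.** Keisler [K] showed that a countable complete first order theory has one of six possible stability functions. The three largest are $\operatorname{ded}\kappa$, $(\operatorname{ded}\kappa)^{\aleph_0}$ and $2^\kappa$. Chernikov, Kaplan and Shelah [CKS] separated the first two by forcing, without large cardinals. By 3.3(2), separating all three at one cardinal requires large cardinals. By 3.3(3), it requires a nontrivial pcf configuration at a singular cardinal of uncountable cofinality. We do not know whether such a separation is consistent.

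## Appendix: Sharpness

The following argument is Mitchell's [Mi]. We include it to show that the revised power in 0.1 cannot be dropped.

**A.1 Claim.** *Suppose $2^\kappa\le\lambda=\lambda^{\aleph_0}$ in $V$. After adding $\lambda$ Cohen reals, $\operatorname{ded}\kappa=\lambda$ and $2^\kappa=(\lambda^\kappa)^V$.*

*Proof.* Counting names gives $2^{\aleph_0}=\kappa^{\aleph_0}=\lambda$ and $2^\kappa=(\lambda^\kappa)^V$ in the extension. In particular $\operatorname{ded}\kappa\ge\lambda$.

A tree on $\kappa$ belongs to the intermediate extension by some $\kappa$ of the Cohen reals, where $2^\kappa\le\lambda$ still holds. The remaining forcing has a ccc square, so it adds no branch of uncountable cofinality to the tree. There are at most $\kappa^{\aleph_0}=\lambda$ other branches. $\square_{\mathrm{A.1}}$

**A.2 Conclusion.** Take $\kappa=\aleph_1$. Over a model of GCH, the choice $\lambda=\aleph_{\omega_1}$ gives $\operatorname{ded}\aleph_1<2^{\aleph_1}$. So two applications of ded are needed in 0.1.

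Starting from a supercompact cardinal, one can instead make $\lambda$ a strong limit cardinal of cofinality $\aleph_1$ with $\lambda^{\aleph_1}$ as large as desired: first raise its power, then change its cofinality as in [Ma]. Then A.1 puts $2^{\aleph_1}$ arbitrarily far above $\operatorname{ded}\aleph_1$, while $(\operatorname{ded}\aleph_1)^{\aleph_0}=\operatorname{ded}\aleph_1$. By 0.1, in each of these models
$$2^{\aleph_1}=(\operatorname{ded}\aleph_1)^{[\aleph_1]}.$$

## References

[AM] U. Abraham and M. Magidor, *Cardinal arithmetic*, in: Handbook of Set Theory, Springer, 2010, 1149–1227.

[B] J. E. Baumgartner, *Almost-disjoint sets, the dense set problem and the partition calculus*, Ann. Math. Logic 9 (1976), 401–439.

[CKS] A. Chernikov, I. Kaplan and S. Shelah, *On non-forking spectra*, J. Eur. Math. Soc. 18 (2016), 2821–2848.

[ChSh] A. Chernikov and S. Shelah, *On the number of Dedekind cuts and two-cardinal models of dependent theories*, J. Inst. Math. Jussieu 15 (2016), 771–784.

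[E] T. Eisworth, *Covering numbers and pcf theory*, arXiv:2611.17157 (2026).

[K] H. J. Keisler, *Six classes of theories*, J. Austral. Math. Soc. Ser. A 21 (1976), 257–266.

[KMS] M. Kojman, D. Milovich and S. Spadaro, *Noetherian type in topological products*, Israel J. Math. 202 (2014), 195–225.

[Ma] M. Magidor, *Changing cofinality of cardinals*, Fund. Math. 99 (1978), 61–71.

[Mi] W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972), 21–46.

[Sh:g] S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.

[Sh430] S. Shelah, *Further cardinal arithmetic*, Israel J. Math. 95 (1996), 61–114.

[Sh460] S. Shelah, *The generalized continuum hypothesis revisited*, Israel J. Math. 116 (2000), 285–321.
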